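\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\st}{\operatorname{st}}
\newcommand{\fst}{\forall^{\mathrm{st}}}
\newcommand{\est}{\exists^{\mathrm{st}}}
\newcommand{\rel}{^{\mathrm{st}}}
\newcommand{\eha}{\mathsf{E\text{-}HA}^{\omega}}
\newcommand{\epa}{\mathsf{E\text{-}PA}^{\omega}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\TB}{\mathsf{TB}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\CSAT}{\mathsf{CSAT}}
\newcommand{\HAC}{\mathsf{HAC}_{\mathrm{int}}}
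\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\pr}{\operatorname{pr}}

\title{The internal consequences of saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We show that countable saturation can be added conservatively to the classical system for nonstandard arithmetic of van den Berg, Briseid and Safarik, although it raises the strength of that system to that of second-order arithmetic. Saturation over any other type implies arithmetical transfer, and given standard extensionality, full saturation is equivalent to full transfer. We also axiomatise the internal consequences of saturation in the intuitionistic system, answering two questions of these authors.
\end{abstract}

\maketitle

\section{Introduction}

Van den Berg, Briseid and Safarik \cite{BBS12} set up an intuitionistic system $\HH$ and a classical system $\PP$ for nonstandard arithmetic in all finite types. These were designed to have two properties: they are conservative over $\eha$ and $\epa$, respectively, and programs can be extracted from their proofs. One would like to know how much of the practice of nonstandard analysis can be added without losing either property. The main test case is saturation:
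\[
\SAT_\sigma: \quad \fst x^\sigma \, \exists y^\tau \, \Phi(x, y) \to \exists f^{\sigma \to \tau} \, \fst x^\sigma \, \Phi(x, f(x)).
\]
We write $\SAT$ for the union of these schemas and $\CSAT$ for countable saturation $\SAT_0$, on which the theory of Loeb measures rests. In \cite{BBS17} the same authors proved that $\PP + \CSAT$ has the strength of full second-order arithmetic $\PA_2$, in line with work of Henson, Kaufmann and Keisler \cite{HKK,HK}. This would seem to rule out a conservation theorem.

Our main result is that \emph{$\PP + \CSAT$ is nevertheless conservative over $\epa$} (Corollary \ref{conservation}). This holds for all internal formulas and in the presence of arbitrary further internal axioms. It remains true if we add dependent choice for external formulas and extensionality for standard objects. Program extraction survives as well (Theorem \ref{main}): the programs consist of terms from G\"odel's $\T$ and one unbounded search, and their partial correctness is provable in $\epa$. Second-order arithmetic is needed only to see that the search terminates. Its strength shows up in the length of proofs, which countable saturation shortens by more than any provably recursive function of $\PA_2$.

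We then show that one can go no further. For every type $\sigma \neq 0$, the theory $\PP + \SAT_\sigma$ proves transfer for arithmetical formulas, so that both properties are lost (Theorem \ref{arithtransfer}). Full saturation together with standard extensionality is even \emph{equivalent} to full transfer, and its internal consequences are exactly those of the axiom of choice (Theorem \ref{fulltransfer}). This is a converse to Nelson's theorem that saturation holds in Internal Set Theory \cite{Nelson88}.

Finally, it is asked at the end of \cite{BBS17} whether $\HH$ proves $\SAT$ and whether $\HH + \SAT$ is conservative over $\eha$. We axiomatise the internal theorems of $\HH + \SAT$ and find that both answers are negative (Theorem \ref{intuitionistic}).

\section{Formalities}

We take $\eha$ and $\epa$ as in \cite[Section 3.3]{Kohlenbach}. So types are generated from $0$ by $\to$, prime formulas are equations of type $0$, and equality at higher types abbreviates extensional equality. We write $1$ for $0 \to 0$. Every closed term of type $0$ reduces to a unique numeral, to which it is provably equal. Any two types can be paired into a third by closed terms $\langle \cdot,\cdot \rangle$, $\pr_0$, $\pr_1$ with $\pr_i \langle x_0, x_1 \rangle = x_i$, so we will treat tuples as single variables. Finite sequences are coded as well. We write $\sigma^*$ for the type of finite sequences of objects of type $\sigma$, $|s|$ for the length and $s_i$ for the entries of $s$, and $x \in s$ for $\exists i < |s| \, (x = s_i)$. Further, $\{x\}$ is a sequence of length one and $\cup$ is concatenation.

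The systems $\eha_{\mathrm{st}}$ and $\epa_{\mathrm{st}}$ have in addition a predicate $\st$ at each type, and $\fst$ and $\est$ are the quantifiers restricted to it. A formula is \emph{internal} if it does not involve $\st$. As in \cite{Nelson88,BBS17}, formulas denoted by small Greek letters are internal, while those denoted by capitals are arbitrary. The new axioms say that $\st$ respects equality, that closed terms are standard, that standard objects are closed under application, and that \emph{external induction} holds:
\[ \Phi(0) \land \fst n^0 \, (\Phi(n) \to \Phi(n+1)) \to \fst n^0 \, \Phi(n). \]
Ordinary induction is assumed for internal formulas only. It follows that the standard numbers form an initial segment and that the entries of a standard sequence are standard. The system $\PP$ is $\epa_{\mathrm{st}}$ together with
\begin{align*}
\I &: \quad \fst s \, \exists y \, \forall x \in s \, \varphi(x, y) \to \exists y \, \fst x \, \varphi(x, y), \\
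\HAC &: \quad \fst x \, \est y \, \varphi(x,y) \to \est F \, \fst x \, \exists y \in F(x) \, \varphi (x,y).
\end{align*}

We write $\varphi\rel$ for the result of restricting all quantifiers in $\varphi$ to standard objects, including those hidden in equations of higher type, and $x \approx y$ for $(x = y)\rel$. We will consider the following principles, at all types:
\begin{align*}
\AC\rel_\sigma &: \quad \fst x^\sigma \, \est y \, \Phi(x,y) \to \est f \, \fst x^\sigma \, \Phi(x,f(x)), \\
\DC\rel &: \quad \fst n^0, x \, \est y \, \Phi(n,x,y) \to \fst a \, \est f \, \big( f(0) = a \land \fst n^0 \, \Phi(n, f(n), f(n+1)) \big), \\
\E\rel &: \quad \fst F^{\sigma \to 0}, x, y \, \big( x \approx y \to F(x) = F(y) \big), \\
\TP &: \quad \fst z \, \big( \fst x \, \varphi(x,z) \to \forall x \, \varphi(x,z) \big).
\end{align*}
In the transfer principle $\TP$ all free variables are shown; the other schemas allow arbitrary parameters. \emph{Standard extensionality} $\E\rel$ is the relativisation of the extensionality axiom $\E$, and $\AC\rel_\sigma$ is a typed form of Nelson's standardisation \cite{Nelson77}.

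We rely on the following two theorems. For the first see \cite[Section 7]{BBS12}, and also \cite[Section 5]{BBS17} and \cite[Section 3]{BS}. For the second see \cite[Sections 4 and 5]{BBS17}.

\begin{theo}\label{factsP}
\leavevmode
\begin{enumerate}
\item In $\PP$ every formula is equivalent to one of the form $\fst u \, \est v \, \varphi$, and hence also to one of the form $\est u \, \fst v \, \varphi$.
\item If $\PP \vdash \fst x \, \est y \, \varphi(x,y)$, then from the proof one can extract a closed term $t$ with $\epa \vdash \forall x \, \exists y \in t(x) \, \varphi(x,y)$. Here $\varphi$ may have further free variables.
\end{enumerate}
\end{theo}

\begin{theo}\label{factsCSAT}
\leavevmode
\begin{enumerate}
\item $\PP + \CSAT \vdash \varphi\rel$ for every first-order theorem $\varphi$ of $\PA_2$.
\item $\PP + \AC\rel_0 \vdash \CSAT$.
\end{enumerate}
\end{theo}

\section{Countable saturation follows from a termination principle}

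Countable saturation speaks about arbitrary formulas with nonstandard parameters. Our first step is to derive it from a principle which mentions only standard objects and has a quantifier-free matrix.

For $f$ of type $0 \to \sigma$, let $f[n \mapsto y]$ be the function with value $y$ at $n$ which agrees with $f$ elsewhere. Given
\[ N: (0 \to \sigma) \to 0, \qquad G: (0 \to \sigma) \to \tau, \qquad J: 0 \to (0 \to \sigma) \to (\sigma \to \tau) \to \tau, \]
we define by primitive recursion on $k$:
\begin{align*}
B_0(n,f) & = G(f), \\
B_{k+1}(n,f) & = \begin{cases} G(f) & \text{if } N(f) \leq n, \\ J\big(n, f, \lambda y. B_k(n+1, f[n+1 \mapsto y])\big) & \text{otherwise.} \end{cases}
\end{align*}
This is a form of Spector's bar recursion \cite{Spector}, truncated at depth $k$. Unlike bar recursion itself, $B_k(n,f)$ is a term of $\T$ in the variables $N,G,J,k,n,f$, and its equations are provable in $\epa$. The principle we need is the relativisation of
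\[ \TB: \quad \forall N, G, J, L^{\tau \to 0}, f \ \exists k^0 \ L(B_k(0,f)) < k. \]

\begin{theo}\label{TBgivesDC}
$\PP + \TB\rel$ proves $\DC\rel$ and $\CSAT$.
\end{theo}
\begin{proof}
Since $\DC\rel$ implies $\AC\rel_0$, by Theorem \ref{factsCSAT} it is enough to prove $\DC\rel$. By Theorem \ref{factsP} we may take $\Phi(n,x,y)$ to be $\est u \, \fst v \, \psi(n,x,y,u,v)$. This instance follows from the one for $\fst v \, \psi(n, \pr_0 x, \pr_0 y, \pr_1 y, v)$, in which $x$ and $y$ range over pairs. So assume
\[ \fst n, x^\sigma \, \est y^\sigma \, \fst v^\rho \, \varphi(n,x,y,v), \]
let $a$ be standard, and suppose that there is no standard $f$ as required. Then
\[ \fst f \, \est i, v \, \big( f(0) = a \to \lnot \varphi(i, f(i), f(i+1), v) \big). \]
From $\HAC$ we obtain standard $N$ and $G$ such that
\begin{equation}\label{refute}
\fst f \, \big( f(0) = a \to \exists i < N(f) \, \exists v \in G(f) \, \lnot\varphi(i, f(i), f(i+1), v) \big).
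\end{equation}
Our assumption implies $\fst n, x, p^{\sigma \to \rho^*} \, \est y \, \forall v \in p(y) \, \varphi(n,x,y,v)$. So $\HAC$ also gives a standard $e$ such that
\begin{equation}\label{select}
\fst n, x, p \ \exists y \in e(n,x,p) \, \forall v \in p(y) \, \varphi(n,x,y,v).
\end{equation}
Let $0^\rho$ be a closed term of type $\rho$ and put
\[ J(n,f,p) := \{0^\rho\} \cup \bigcup_{y \in e(n,f(n),p)} p(y). \]
For $y \in e(n,f(n),p)$, the sequence $J(n,f,p)$ contains all entries of $p(y)$ and is strictly longer than $p(y)$.

Define $B$ from $N$, $G$ and $J$. By $\TB\rel$, with $L$ the length function, there is a standard $K$ such that $|B_K(0, \lambda i.a)| < K$. We show by external induction that for every $n \leq K$ there is a standard $f$ with $f(0) = a$ and
\begin{gather}
\forall i < n \, \forall v \in B_{K-n}(n,f) \, \varphi(i,f(i),f(i+1),v), \label{inv1} \\
|B_{K-n}(n,f)| < K - n. \label{inv2}
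\end{gather}
This will finish the proof, as \eqref{inv2} is absurd for $n = K$.

For $n = 0$ take $f = \lambda i.a$. Suppose that $f$ works for $n < K$. If $N(f) \leq n$, then $B_{K-n}(n,f) = G(f)$ and \eqref{inv1} contradicts \eqref{refute}. Hence $N(f) > n$ and $B_{K-n}(n,f) = J(n,f,p)$ for the standard function
\[ p := \lambda y. B_{K-n-1}(n+1, f[n+1 \mapsto y]). \]
By \eqref{select} there is a $y \in e(n,f(n),p)$ with $\forall v \in p(y) \, \varphi(n,f(n),y,v)$. This $y$ is standard, and so is $f' := f[n+1 \mapsto y]$. The sequence $B_{K-n-1}(n+1,f') = p(y)$ is contained in $B_{K-n}(n,f)$ and is strictly shorter. So \eqref{inv2} holds for $n+1$ and $f'$. So does \eqref{inv1}: for $i < n$ by the induction hypothesis, and for $i = n$ by the choice of $y$.
\end{proof}

\begin{rema}
The recursion in this proof is modelled on the one by which Escard\'o and Oliva \cite{EO} interpret the double negation shift. Truncated recursions occur in a nonstandard setting in Sanders' work on the Gandy--Hyland functional \cite{SandersGH}.
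\end{rema}

\section{Convergent sequences of terms}

We now build a structure $\C$ in which $\TB$ holds and every object can be approximated by closed terms. It is a syntactic relative of the continuous functionals of Kleene \cite{Kleene} and Kreisel \cite{Kreisel}. Lemma \ref{density} is a version of their density theorem, using the familiar finite approximations (see \cite{LN}), and Lemma \ref{TBholds} is a version of Scarpellini's theorem that these functionals admit bar recursion \cite{Scarpellini}.

In this section we identify closed terms which are provably equal in $\epa$, so that closed terms of type $0$ are natural numbers. ``Almost all'' means all but finitely many. We define the set $\C_\sigma$ of \emph{convergent} sequences $x = (x_j)_{j \in \NN}$ of closed terms of type $\sigma$ as follows:
\begin{itemize}
\item $x \in \C_0$ if $x_j$ is eventually constant, in which case $\lim x$ is its eventual value;
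\item $f \in \C_{\sigma \to \tau}$ if $f(x) := (f_j(x_j))_j$ belongs to $\C_\tau$ for every $x \in \C_\sigma$.
\end{itemize}
By induction on the type, convergence is not affected by changing finitely many entries. The constant sequences given by zero, successor and the combinators are clearly convergent. The same holds for a recursor $R$. For if $n, y, z$ are convergent and $m = \lim n$, then $R(n_j,y_j,z_j) = R(m,y_j,z_j)$ for almost all $j$, and the latter sequence converges by induction on $m$. Hence substituting convergent sequences entrywise for the variables of a term produces a convergent sequence.

We interpret internal formulas in $\C$ by letting variables of type $\sigma$ range over $\C_\sigma$ and reading $s =_0 t$ as $\lim s = \lim t$. A quantifier-free formula then holds of $x$ in $\C$ just in case it is true of $x_j$ for almost all $j$. We will repeatedly use the following observation:
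\begin{quote}
$(\ast)$ If for each $k$ a property $Q(k,j)$ holds for almost all $j$, then there are numbers $k_j \to \infty$ such that $Q(k_j,j)$ holds for almost all $j$.
\end{quote}
Indeed, let $k_j$ be the largest $k \leq j$ such that $Q(k,j)$ holds, and $0$ if there is none.

\begin{lemm}\label{density}
For every type $\sigma$ there is a closed term $D: 0 \to \sigma$ such that
\[ \C \models \forall F^{\sigma \to 0} \, \forall x^\sigma \, \exists m^0 \, F(D(m)) = F(x). \]
Moreover, $\C \models \E$.
\end{lemm}
\begin{proof}
We define closed terms $b^\sigma: 0 \to 0$, $c^\sigma: 0 \to \sigma \to 0$ and $d^\sigma: 0 \to 0 \to \sigma$ with $c^\sigma(k,x) < b^\sigma(k)$. Put $b^0(k) = k+2$, $c^0(k,x) = \min(x,k)$ and $d^0(k,i) = i$. At function types put
\begin{align*}
b^{\sigma \to \tau}(k) & = b^\tau(k)^{b^\sigma(k)}, \\
c^{\sigma \to \tau}(k,f) & = \textstyle\sum_{i < b^\sigma(k)} c^\tau\big(k, f(d^\sigma(k,i))\big) \cdot b^\tau(k)^i, \\
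d^{\sigma \to \tau}(k,i) & = \lambda x. \, d^\tau\big(k, \text{ the digit of $i$ in base $b^\tau(k)$ at position $c^\sigma(k,x)$}\big).
\end{align*}
Let $\pi_k(x) := d(k,c(k,x))$ and $\pi_\infty(x) := x$. For all $k \leq \infty$ we have $\pi_k(x) = \min(x,k)$ at type $0$ and $\pi_k(f)(x) = \pi_k(f(\pi_k(x)))$ at function types. By induction on the type it follows that $(\pi_{k_j}(x_j))_j$ is convergent whenever $x$ is convergent and $k_j \to \infty$ in $\NN \cup \{\infty\}$.

Now let $F$ and $x$ be convergent. We claim that $\C \models F(\pi_k(x)) = F(x)$ for almost all $k$. If not, applying $(\ast)$ to an enumeration of the infinitely many exceptions gives $k_j \to \infty$ such that $F_j(\pi_{k_j}(x_j)) \neq \lim F(x)$ for almost all $j$. Change $k_j$ to $\infty$ for even $j$. Then $F_j(\pi_{k_j}(x_j))$ equals $\lim F(x)$ for large even $j$ and differs from it for large odd $j$. But this sequence is convergent, so the claim follows.

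Thus for almost all $k$ we have $\C \models F(x) = F(d(k,i))$, where $i = \lim c(k,x)$. So we can put $D(m) := d(k,i)$, where $m$ codes the pair $(k,i)$. If $\C \models x = y$, then $\lim c(k,x) = \lim c(k,y)$ for every $k$, by induction on the type. Taking $k$ large enough we get $\C \models F(x) = F(y)$.
\end{proof}

\begin{lemm}\label{QFAC}
For quantifier-free $\theta$, $\C \models \forall x \, \exists y \, \theta(x,y,a) \to \exists Y \, \forall x \, \theta(x,Y(x),a)$.
\end{lemm}
\begin{proof}
Let $a$ be convergent and satisfy the premise. Let $Y_j$ be the closed term which sends $x$ to $D(m)$, where $m \leq j$ is least with $\theta(x,D(m),a_j)$, and $m = 0$ if there is no such number. Suppose $x$ is convergent. By Lemma \ref{density}, applied to the characteristic function of $\theta$, there is an $m$ with $\C \models \theta(x,D(m),a)$. For the least such $m$ we have $Y_j(x_j) = D(m)$ for almost all $j$. Hence $Y$ is convergent and $\C \models \theta(x,Y(x),a)$.
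\end{proof}

\begin{lemm}\label{TBholds}
$\C \models \TB$.
\end{lemm}
\begin{proof}
Let $N,G,J,L$ be convergent and write $B^j$ for the functional defined from $N_j,G_j,J_j$. For $n \in \NN$ and $f \in \C_{0 \to \sigma}$, call $(n,f)$ \emph{stable} if $(B^j_{k_j}(n,f_j))_j$ is convergent for all sequences of natural numbers $k_j \to \infty$.

If $\lim N(f) \leq n$, then $B^j_{k_j}(n,f_j) = G_j(f_j)$ for almost all $j$, so $(n,f)$ is stable. Next suppose that $\lim N(f) > n$ and that $(n+1, f[n+1 \mapsto y])$ is stable for every $y \in \C_\sigma$. Given $k_j \to \infty$, which we may take to be positive, the terms
\[ p_j := \lambda y. B^j_{k_j - 1}(n+1, f_j[n+1 \mapsto y]) \]
form a convergent sequence by the definition of $\C_{\sigma \to \tau}$. Since $B^j_{k_j}(n,f_j) = J_j(n,f_j,p_j)$ for almost all $j$, the pair $(n,f)$ is again stable.

Assume that some pair $(0,f)$ is unstable. By the above and dependent choice there are $y^0, y^1, \ldots \in \C_\sigma$ such that for $f^0 = f$ and $f^{n+1} = f^n[n+1 \mapsto y^n]$ all pairs $(n,f^n)$ are unstable. In particular, $\lim N(f^n) > n$ for every $n$. By $(\ast)$ there are $n_j \to \infty$ such that the terms $g_j := f^{n_j}_j$ satisfy $N_j(g_j) > n_j$ for almost all $j$. For each $i$ we have $g_j(i) = f^i_j(i)$ as soon as $n_j \geq i$. So $g$ is convergent and $N_j(g_j)$ is eventually constant, a contradiction.

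Hence every pair $(0,f)$ is stable. If $\C \models L(B_k(0,f)) \geq k$ for every $k$, then $(\ast)$ gives $k_j \to \infty$ with $L_j(B^j_{k_j}(0,f_j)) \geq k_j$ for almost all $j$. This contradicts stability.
\end{proof}

\begin{rema}\label{formalise}
Convergent sequences are second-order objects. For each fixed type, membership of $\C_\sigma$ is expressed by a formula of second-order arithmetic, and so is $\C \models \varphi$ for each fixed $\varphi$. Any single instance of the lemmas above involves only finitely many types and terms, so the inductions on these can be carried out in the metatheory. The rest of the argument uses comprehension, induction, dependent choice, normalisation for $\T$ and the consistency of $\epa$. The last two are theorems of $\PA_2$. Each instance is therefore provable in $\PA_2$ with the schema of dependent choice, a theory which has the same first-order theorems as $\PA_2$ \cite[Section VII.6]{Simpson}.
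\end{rema}

\section{Countable saturation is conservative}

We are ready to prove our main results, which concern the theory
\[ \PP^+ := \PP + \CSAT + \DC\rel + \E\rel. \]
The idea is that a proof tests the functionals witnessing $\TB$ and $\E$ on only finitely many arguments. These arguments depend on the functionals themselves, but density still allows us to find closed terms which pass the test. We begin with a normal form.

\begin{lemm}\label{normalform}
For every internal sentence $\alpha$ there is a quantifier-free $\theta(x,y)$ such that
\[ \C \models \alpha \leftrightarrow \exists x \, \forall y \, \theta(x,y) \qquad \text{and} \qquad \PP \vdash \alpha\rel \leftrightarrow \est x \, \fst y \, \theta(x,y). \]
\end{lemm}
\begin{proof}
The relativisation of the choice principle in Lemma \ref{QFAC}, for standard $a$, is provable in $\PP$: apply $\HAC$ and select from the resulting finite sequence the first entry satisfying $\theta$. We now argue by induction on formulas built up with $\lnot$, $\land$ and $\exists$, where in $\PP$ the free variables are assumed to be standard. Prime formulas, $\land$ and $\exists$ need only logic. For negation, quantifier-free choice shows that $\lnot \exists x \, \forall y \, \theta(x,y)$ is equivalent to $\exists Y \, \forall x \, \lnot\theta(x,Y(x))$, both in $\C$ and for the standard objects of $\PP$.
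\end{proof}

\begin{theo}\label{main}
Let $\Delta$ be any set of internal sentences and suppose
\[ \PP^+ + \Delta \vdash \fst z \, \est w \, \varphi(z,w), \]
where $\varphi$ may have further free variables. Then from the proof one can extract closed terms $r$ and $s$ of $\T$ such that:
\begin{enumerate}
\item $\epa + \Delta \vdash \forall z \, \forall k^0 \, \big( r(z,k) = 0 \to \exists w \in s(z,k) \, \varphi(z,w) \big)$.
\item $\C \models \forall z \, \exists k \, r(z,k) = 0$. In particular, for every closed term $z$ there is a numeral $k$ with $\epa \vdash r(z,k) = 0$.
\item If $z$ has type $0$, then $\PA_2 \vdash \forall z \, \exists k \, r(z,k) = 0$.
\end{enumerate}
\end{theo}

In (3), the equation $r(z,k) = 0$ is read as the $\Sigma^0_1$-statement that the corresponding closed term reduces to $0$. For fixed $r$ the two readings are equivalent in $\epa$, by the usual formalised computability argument (see \cite[Chapter II]{Troelstra}).

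\begin{proof}
By Theorem \ref{TBgivesDC} there are a finite conjunction $\alpha$ of instances of $\TB$ and $\E$, and a finite conjunction $\delta$ of members of $\Delta$, such that
\[ \PP \vdash \alpha\rel \land \delta \to \fst z \, \est w \, \varphi(z,w). \]
With $\theta$ as in Lemma \ref{normalform} this becomes
\[ \PP \vdash \fst x, z \, \est y, w \, \big( \theta(x,y) \land \delta \to \varphi(z,w) \big). \]
So Theorem \ref{factsP} provides closed terms $t$ and $u$ with
\[ \epa + \Delta \vdash \forall x, z \, \big( \forall y \in t(x,z) \, \theta(x,y) \to \exists w \in u(x,z) \, \varphi(z,w) \big). \]
As $\theta$ is quantifier-free, the premise $\forall y \in t(x,z) \, \theta(x,y)$ is provably equivalent to $q(x,z) = 0$ for some closed term $q$. With $D$ as in Lemma \ref{density}, put
\[ r(z,k) := q(D(k),z), \qquad s(z,k) := u(D(k),z). \]
Then (1) holds.

By Lemmas \ref{density} and \ref{TBholds} we have $\C \models \alpha$, so there is a convergent $x$ with $\C \models \forall y \, \theta(x,y)$. Let $z$ be convergent. The length of $t(x_j,z_j)$ is eventually a constant $l$. For each $i < l$ the entries $t(x_j,z_j)_i$ form a convergent sequence, so $\theta(x_j, t(x_j,z_j)_i)$ holds for almost all $j$. Therefore $\C \models q(x,z) = 0$. Applying Lemma \ref{density} to $\lambda x. q(x,z)$ we find a $k$ with $\C \models r(z,k) = 0$. This proves (2), its second part being the case of a constant sequence $z$.

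For fixed $\alpha$ and $t$, the previous paragraph can be carried out in $\PA_2$ with dependent choice. So (3) follows from Remark \ref{formalise}.
\end{proof}

\begin{coro}\label{conservation}
For every set $\Delta$ of internal sentences, $\PP^+ + \Delta$ is a conservative extension of $\epa + \Delta$. In particular, $\PP + \CSAT$ is a conservative extension of $\epa$.
\end{coro}
\begin{proof}
If $\PP^+ + \Delta \vdash \varphi$, apply the theorem with dummy variables $z$ and $w$ of type $0$. By (2), $\epa \vdash r(0,k) = 0$ for some numeral $k$. So $\epa + \Delta \vdash \varphi$ by (1).
\end{proof}

There is no conflict with Theorem \ref{factsCSAT}. For example, $\PP + \CSAT$ proves that no \emph{standard} number codes an inconsistency in $\PA$, but without transfer it cannot conclude that no number does. The next two results say where the strength of second-order arithmetic has gone.

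\begin{coro}\label{uniform}
Consider the internal sentences $\forall n^0 \, \varphi(n)$ for which $\PP^+ \vdash \fst n \, \varphi(n)$. Over $\epa$ they axiomatise the same theory as the $\Pi^0_2$-theorems of $\PA_2$. The same is true with $\PP + \CSAT$ in place of $\PP^+$.
\end{coro}
\begin{proof}
Each of them follows from a $\Pi^0_2$-theorem of $\PA_2$, by (1) and (3) of Theorem \ref{main}. Conversely, suppose $\PA_2 \vdash \forall n \, \exists m \, \theta(n,m)$ with $\theta$ bounded. As $\theta$ and $\theta\rel$ agree on standard numbers, Theorem \ref{factsCSAT} gives $\PP + \CSAT \vdash \fst n \, \exists m \, \theta(n,m)$.
\end{proof}

For the next statement, which is proved by the usual speed-up argument, proofs are strings over a finite alphabet.

\begin{prop}\label{speedup}
For every provably recursive function $h$ of $\PA_2$ there is a $\Sigma^0_1$-sentence which has a proof of some length $\ell$ in $\PP + \CSAT$, but no proof of length at most $h(\ell)$ in $\epa$. Hence $\PA_2$ does not prove that $\PP + \CSAT$ is conservative over $\epa$.
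\end{prop}
\begin{proof}
We may assume that $h$ is increasing. Let $g(n)$ be the least number such that every $\Sigma^0_1$-sentence with an $\epa$-proof of length at most $h(2^n)$ has a witness below $g(n)$. Since $\PA_2$ proves that $\epa$ is $\Sigma^0_1$-sound, $g$ is provably recursive in $\PA_2$. Let $\theta(n,m)$ be a bounded formula saying that $m$ codes a computation of $g(n)$, coded so that $m > g(n)$. As in the previous proof, $\PP + \CSAT \vdash \fst n \, \exists m \, \theta(n,m)$. So the numerical instances $\exists m \, \theta(n,m)$ have proofs in this theory of length polynomial in $n$, hence at most $2^n$ for large $n$. They have no witness below $g(n)$, and so no $\epa$-proof of length at most $h(2^n)$.

If $\PA_2$ proved conservativity, then searching for $\epa$-proofs would yield a provably recursive $h$ contradicting the first statement.
\end{proof}

\begin{rema}
In \cite{BBS17} the theory $\PP + \CSAT$ is interpreted in $\epa$ extended with bar recursion. That verifying theory is itself as strong as $\PA_2$, and it is false in the full set-theoretic type structure. In Theorem \ref{main} it has been replaced by $\epa$, and $\Delta$ may contain the full axiom of choice. If $z$ has type $1$, the search for $k$ terminates for every function $z: \NN \to \NN$, because the finite truncations of $z$ form a convergent sequence and $r$ is continuous in $z$.
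\end{rema}

\begin{rema}
Without $\HAC$ there is an easy conservation proof: take an $\aleph_1$-saturated model of $\epa + \Delta$ and call the values of closed terms standard. This satisfies $\epa_{\mathrm{st}} + \I$ and even full saturation, since there are only countably many standard objects. But it does not satisfy $\HAC$, on which the normal forms of Theorem \ref{factsP} depend. As we will see next, the difference is essential.
\end{rema}

\section{Uncountable saturation yields transfer, classically}

We turn to saturation over types other than $0$. A \emph{choice operator} for $\sigma$ is a functional $\varepsilon$ with
\[ \forall F^{\sigma \to 0} \, \forall x \, \big( F(x) = 0 \to F(\varepsilon(F)) = 0 \big). \]
Suppose we have choice operators for the type of $x$ and for all types quantified over in $\varphi(x)$. Eliminating quantifiers from the inside out, we find a term $t$ in these operators and the parameters of $\varphi$ such that $\varphi(x) \leftrightarrow t(x) = 0$. So $\exists x \, \varphi(x) \to \varphi(\varepsilon(t))$. This has two consequences. First, over $\epa$ the existence of choice operators for all types is equivalent to the axiom of choice $\AC$ for all internal formulas and types. Second, if the operators are standard, then transfer holds for $\varphi$.

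\begin{lemm}\label{externalHAC}
For every formula $\Phi$, the theory $\PP + \SAT_\sigma$ proves
\[ \fst x^\sigma \, \est n^0 \, \Phi(x,n) \to \est M \, \fst x^\sigma \, \exists n \leq M(x) \, \Phi(x,n). \]
\end{lemm}
\begin{proof}
Saturation gives a $g$ such that $\st(g(x)) \land \Phi(x,g(x))$ for all standard $x$. Apply $\HAC$ to $\fst x \, \est n \, (n = g(x))$ and take the maximum of each of the resulting finite sequences.
\end{proof}

Let $\delta_n$ be the function with value $0$ at $n$ and $1$ elsewhere. For $f$ of type $1$, let $f^\flat(m)$ be $0$ if $m$ is the least zero of $f$, and $1$ otherwise. The operation $f \mapsto f^\flat$ is given by a closed term, and $f^\flat = \delta_n$ if $n$ is the least zero of $f$. So if $n$ is the least zero of a standard function, then $\delta_n$ is standard, whether or not $n$ is.

\begin{lemm}\label{trick}
$\epa_{\mathrm{st}}$ proves that if $M^{1 \to 0}$ is standard and $M(\delta_n) \geq n$ for all standard $n$, then $M(\delta_n) \geq n$ for all $n$.
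\end{lemm}
\begin{proof}
Otherwise there is a least $n$ with $M(\delta_{n+1}) < n+1$. It is nonstandard, and $M(\delta_n) \geq n$ by minimality. But $n$ is the least zero of a function defined by a term from $M$, so $\delta_n$ is standard. Then $M(\delta_n)$ is standard, and hence so is $n$.
\end{proof}

\begin{theo}\label{arithtransfer}
For $\sigma \neq 0$, the theory $\PP + \SAT_\sigma$ proves that there is a standard choice operator for type $0$. Hence it proves $\TP$ for $x$ of type $0$ and $\varphi$ with only number quantifiers, and it proves every first-order theorem of $\PA_2$. So $\PP + \SAT_\sigma$ is conservative over $\epa$ if and only if $\sigma = 0$.
\end{theo}
\begin{proof}
Both $0$ and $1$ are retracts of $\sigma$ by closed terms, so $\SAT_\sigma$ implies $\CSAT$ and $\SAT_1$. By logic,
\[ \fst f^1 \, \est n \, \big( \est m \, f(m) = 0 \to f(n) = 0 \big). \]
The standard $M$ which Lemma \ref{externalHAC} provides for this formula satisfies $M(\delta_n) \geq n$ for standard $n$, and so for all $n$ by Lemma \ref{trick}. Thus, if \emph{any} function $f$ has a zero, it has one which is at most $M(f^\flat)$. A bounded search now gives a standard choice operator.

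Transfer follows as explained above. It makes each first-order sentence $\varphi$ equivalent to $\varphi\rel$, so by Theorem \ref{factsCSAT} all first-order theorems of $\PA_2$ are provable. One of these is the consistency of $\epa$. The case $\sigma = 0$ is Corollary \ref{conservation}.
\end{proof}

Program extraction fails too. With $T$ denoting Kleene's predicate, $\PP + \SAT_1$ proves
\[ \fst e \, \est n \, \big( \exists m \, T(e,e,m) \to T(e,e,n) \big), \]
and no algorithm produces from $e$ a finite list containing such an $n$.

With standard extensionality, which was harmless in Corollary \ref{conservation}, we obtain transfer for all formulas.

\begin{theo}\label{fulltransfer}
The theories $\PP + \E\rel + \SAT$ and $\PP + \TP$ coincide. They prove $\AC\rel_\sigma$ for every $\sigma$, and their internal theorems are exactly those of $\epa + \AC$.
\end{theo}
\begin{proof}
\emph{Step 1: $\PP + \E\rel + \SAT$ proves transfer for quantifier-free formulas.} Passing to characteristic functions, suppose that a standard $F^{\sigma \to 0}$ vanishes on all standard arguments, while $F(a) = 1$ for some $a$. We have
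\[ \fst G^{\sigma \to 0} \, \est n \, \big( \st(G(a)) \to n = G(a) \big). \]
By Lemma \ref{externalHAC} there is a standard $M$ such that $G(a) \leq M(G)$ whenever $G$ and $G(a)$ are standard. Let $m := M(\lambda x.0)$ and $G := \lambda x. (m+1) \cdot F(x)$. Then $G$ and $G(a) = m+1$ are standard, so $M(G) \geq m+1$. But $G \approx \lambda x.0$, so $M(G) = m$ by $\E\rel$, a contradiction.

\emph{Step 2: over $\PP$, transfer for quantifier-free formulas gives standard choice operators for all types.} It implies
\[ \fst F \, \est x \, \big( \exists x' \, F(x') = 0 \to F(x) = 0 \big). \]
By $\HAC$ there is a standard $X$ such that $X(F)$ contains such an $x$ for every standard $F$. Let $\varepsilon(F)$ be the first entry of $X(F)$ on which $F$ vanishes, and a fixed closed term if there is none. Then $F(x) = 0 \to F(\varepsilon(F)) = 0$ holds for all standard $F$ and $x$. This formula is quantifier-free, so it holds for all $F$ and $x$.

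It follows that $\PP + \E\rel + \SAT \vdash \TP$, that over $\PP$ the schema $\TP$ is equivalent to the existence of standard choice operators, and that $\PP + \TP \vdash \AC$. In the next two steps we work in $\PP + \TP$.

\emph{Step 3: $\AC\rel_\sigma$ holds.} We first show that for every $g^{\rho \to 0}$ with values in $\{0,1\}$ there is a standard $h$ agreeing with $g$ on standard arguments. If not, $\HAC$ gives a standard $X$ with
\begin{equation}\label{nostpart}
\fst h \, \exists x \in X(h) \, h(x) \neq g(x).
\end{equation}
The sets $\{ g' : \forall x \in X(h) \, g'(x) = h(x) \}$, for arbitrary $h$, form an open cover of the product space $\{0,1\}^\rho$. This space is compact by Tychonoff's theorem, whose usual proof is available in $\epa + \AC$. So there is a finite sequence of functionals $h$ whose sets cover the space, and by $\TP$ there is a standard such sequence. As $g$ lies in one of these sets, this contradicts \eqref{nostpart}.

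Now let $\Phi(x,y)$ be equivalent to $\fst u \, \est v \, \varphi(x,y,u,v,a)$, where $a$ comprises all parameters. Using the choice operators we find a standard $t$ such that $\varphi(x,y,u,v,a) \leftrightarrow t(x,y,u,v)(a) = 0$. Let $h$ be standard and agree with $\lambda A. \min(A(a),1)$ on standard arguments. By $\TP$, for standard $x$ and $y$ the formula $\Phi(x,y)$ is equivalent to
\[ \psi(x,y) :\equiv \forall u \, \exists v \, h(t(x,y,u,v)) = 0, \]
which is internal and has standard parameters. If $\fst x \, \est y \, \psi(x,y)$, then $\forall x \, \exists y \, \psi(x,y)$ by $\TP$. By $\AC$ there is a choice function, and by $\TP$ there is a standard one.

\emph{Step 4: $\E\rel$ and $\SAT$ hold.} The former holds because $\approx$ and $=$ agree on standard objects. For the latter let $\Phi(x,y)$ be equivalent to $\est u \, \fst v \, \varphi(x,y,u,v)$ and assume $\fst x \, \exists y \, \Phi(x,y)$. By Step 3 there is a standard $U$ with $\fst x \, \exists y \, \fst v \, \varphi(x,y,U(x),v)$. For all standard sequences $s$ and $w$, $\AC$ then gives an $f$ with $\forall x \in s \, \forall v \in w \, \varphi(x,f(x),U(x),v)$. By $\I$ a single $f$ works for all standard $x$ and $v$, and so $\fst x \, \Phi(x,f(x))$.

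\emph{Step 5: the internal theorems.} We have seen that $\AC$ is provable. Conversely, if $\PP + \TP \vdash \varphi$, then $\PP \vdash \fst \varepsilon \, (\gamma(\varepsilon) \to \varphi)$, where $\gamma(\varepsilon)$ says that $\varepsilon$ is a tuple of choice operators for certain types. By Theorem \ref{factsP} we have $\epa \vdash \forall \varepsilon \, (\gamma(\varepsilon) \to \varphi)$, so $\epa + \AC \vdash \varphi$.
\end{proof}

Extensionality cannot be omitted from this theorem.

\begin{prop}\label{nochoice}
$\ZF$ proves that every internal theorem of $\PP + \SAT$ holds in the full set-theoretic type structure $\mathcal S$. Hence, if $\ZF$ is consistent, $\PP + \SAT$ proves neither $\AC$ nor $\TP$.
\end{prop}
\begin{proof}
Introduce constants for the ordinal definable elements of $\mathcal S$, indexed in a definable way by an ordinal $\kappa$. The theory of $\mathcal S$ with these constants belongs to $\mathrm{HOD}$, which satisfies $\mathsf{ZFC}$. Working in $\mathrm{HOD}$, take a $|\kappa|^+$-saturated model of this theory and call the values of the constants standard.

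The standard objects include the closed terms and are closed under application. The standard numbers are the numerals, so external induction holds. The schemas $\I$ and $\SAT$ hold by saturation of the model, since in $\mathcal S$ every finite set is listed by a sequence and every finite partial function extends to a total one. For $\HAC$, choose in $\mathrm{HOD}$ a function assigning a standard witness to each standard $x$. It corresponds to an ordinal definable partial function on $\mathcal S$. Extending this by a default value we get an ordinal definable element of $\mathcal S$, and hence a standard choice function.

So $\PP + \SAT$ has a model satisfying the same internal sentences as $\mathcal S$. For the last claim, $\mathcal S \models \AC$ implies that the reals can be well-ordered, which by Cohen's theorem is not provable in $\ZF$.
\end{proof}

\begin{rema}
Steps 3 to 5 are typed versions of results of Nelson \cite{Nelson77,Nelson88}; the new part of Theorem \ref{fulltransfer} is the passage from saturation to transfer. At the lowest type, transfer has been derived from discontinuous standard functionals together with standard extensionality in \cite{BS} and \cite{SandersGrilliot}. Lemma \ref{trick} is what allows Theorem \ref{arithtransfer} to do without extensionality. Its device of defining a least counterexample from the functional itself resembles Escard\'o's selection function for the generic convergent sequence \cite{Escardo}.
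\end{rema}

\section{Uncountable saturation decides equality, intuitionistically}

It remains to consider $\HH$. This is $\eha_{\mathrm{st}}$ together with the axioms stating that each formula is equivalent to its $D_{\mathrm{st}}$-interpretation. We need only the following facts (see \cite[Section 3]{BBS17}); (b) and (c) are instances of the clauses of that interpretation and of its soundness theorem.
\begin{enumerate}
\item[(a)] $\HH$ proves $\I$ and is conservative over $\eha$.
\item[(b)] In $\HH$ each formula $\Phi(x,y)$ is equivalent to one of the form $\est u \, \fst v \, \varphi(x,y,u,v)$, in such a way that $\fst x \, \exists y \, \Phi(x,y)$ implies $\est U \, \fst x, w \, \exists y \, \forall v \in w \, \varphi(x,y,U(x),v)$.
\item[(c)] If $\HH \vdash \fst z \, \theta(z) \to \varphi$, then $\eha \vdash \forall z \in t \, \theta(z) \to \varphi$ for some closed term $t$.
\item[(d)] $\eha \vdash \forall i < l \, \exists y \, \psi(i,y) \to \exists h \, \forall i < l \, \psi(i,h(i))$.
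\end{enumerate}
For $a$ and $b$ of type $\sigma$ put
\[ \sep(a,b) :\equiv \exists g^{\sigma \to 0} \, \big( g(a) = g(b) \to a = b \big). \]
By extensionality and the decidability of equality of numbers, $\sep(a,b)$ implies $a = b \lor a \neq b$.

\begin{lemm}\label{separation}
Over $\HH$, the schema $\SAT_\sigma$ is equivalent to $\fst a^\sigma, b^\sigma \, \sep(a,b)$.
\end{lemm}
\begin{proof}
By $\I$ there is a finite sequence $p$ containing all standard objects of type $\sigma$. So $\fst x \, \exists i \, (x = p_i)$, and $\SAT_\sigma$ gives a $g$ with $x = p_{g(x)}$ for all standard $x$. This $g$ witnesses $\sep(a,b)$ for all standard $a$ and $b$.

For the converse we first show that for standard $s^{\sigma^*}$,
\begin{equation}\label{finitechoice}
\forall x \in s \, \exists y \, \psi(x,y) \to \exists f \, \forall x \in s \, \psi(x,f(x)).
\end{equation}
We have $\sep(s_i,s_j)$ for all $i,j < |s|$, so (d) gives a family of witnesses $g_{ij}$. Let $g(x)$ be a number coding all the $g_{ij}(x)$. Then $g(s_i) = g(s_j)$ implies $s_i = s_j$. Assuming the premise of \eqref{finitechoice}, (d) also gives an $h$ with $\psi(s_i,h(i))$ for all $i < |s|$. We can now take $f(x) := h(i)$, where $i < |s|$ is least with $g(x) = g(s_i)$, and $i = 0$ if there is no such number.

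Now assume $\fst x \, \exists y \, \Phi(x,y)$ and let $\varphi$ and $U$ be as in (b). By \eqref{finitechoice},
\[ \fst s, w \, \exists f \, \forall x \in s \, \forall v \in w \, \varphi(x,f(x),U(x),v). \]
By $\I$ there is an $f$ with $\fst x, v \, \varphi(x,f(x),U(x),v)$, and hence $\fst x \, \Phi(x,f(x))$.
\end{proof}

Both halves of this proof adapt the arguments on finite choice in \cite[Section 3]{BBS17}.

\begin{theo}\label{intuitionistic}
The internal theorems of $\HH + \SAT$ are exactly those of
\[ \eha + \{ \, \sep(a,b) : a, b \text{ closed terms of the same type} \, \}. \]
For $\sigma \neq 0$, the theory $\HH + \SAT_\sigma$ proves the law of excluded middle for all $\Pi^0_1$-sentences. It is therefore not conservative over $\eha$, and $\HH \nvdash \SAT_\sigma$.
\end{theo}
\begin{proof}
Closed terms are standard, so the displayed axioms are provable by Lemma \ref{separation}. Conversely, let $\HH + \SAT \vdash \varphi$. By the same lemma $\HH \vdash \fst z \, \theta(z) \to \varphi$, where $\theta(z)$ is a finite conjunction of formulas $\sep(a,b)$ with $a$ and $b$ components of $z$. Take $t$ as in (c). Its length is provably equal to a numeral, so $\forall z \in t \, \theta(z)$ follows from finitely many of the displayed axioms.

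If $\sigma \neq 0$, then as before $\SAT_\sigma$ implies $\SAT_1$. So we get $\sep(a, \lambda n.0)$, and hence
\[ \forall n \, a(n) = 0 \ \lor \ \lnot \forall n \, a(n) = 0, \]
for every closed term $a$ of type $1$. From an $\eha$-proof of such a disjunction, modified realizability \cite[Chapter 5]{Kohlenbach} computes which disjunct is true. If $\eha$ proved all of them, the halting problem would be decidable. The last claim now follows from (a).
\end{proof}

\section{Conclusion}

In both the classical and the intuitionistic system, saturation over a type $\sigma$ is conservative precisely when $\sigma = 0$. In particular, countable saturation is compatible with both aims of \cite{BBS12}, conservativity and program extraction, also in the presence of classical logic. The systems of \cite{HKK,HK} have transfer built in, which turns additional strength into new standard theorems. Over $\PP$ this does not happen for countable saturation, while uncountable saturation supplies transfer by itself.

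We have axiomatised the internal theorems of $\PP + \CSAT$, of $\PP + \E\rel + \SAT$ and of $\HH + \SAT$. We have not done so for $\PP + \SAT$. By Theorem \ref{arithtransfer} its internal theorems include the existence of a choice operator for numbers and the first-order part of $\PA_2$, and by Theorem \ref{fulltransfer} and Proposition \ref{nochoice} they form a proper subtheory of $\epa + \AC$. A first question is whether $\PP + \SAT$ proves transfer for $\Pi^1_1$-formulas.

\end{document}
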